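\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{question}[lemma]{Question}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\PSL}{\operatorname{PSL}(2,\mathbb{C})}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\rs}{\hat{\mathbb{C}}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\PML}{\mathscr{PML}}
\newcommand{\Cs}{C_\sharp}
\newcommand{\Cf}{C_\flat}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\dwp}{d_{\mathrm{WP}}}
\newcommand{\dpg}{d_{\mathcal{PG}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

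\title[Short sequences of $2\pi$-grafts]{Short sequences of $2\pi$-grafts between complex projective structures with generic holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a closed oriented surface $S$ of genus $g\geq 2$ and a generic holonomy representation $\rho\colon\pi_1(S)\to\PSL$.
We show that any projective structure with holonomy $\rho$ can be turned into any other by $2\pi$-grafts followed by one ungraft along one loop.
The number of grafts is at most linear in the Weil--Petersson distance between the two hyperbolic surfaces in Thurston coordinates, with a constant depending only on $g$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a closed oriented surface $S$ of genus $g\geq2$.
A (complex) projective structure on $S$ is an atlas of charts into $\rs$ with transition maps in $\PSL$, and it has a holonomy representation $\rho\colon\pi_1(S)\to\PSL$.
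We write $\PP_\rho$ for the set of marked projective structures on $S$ with holonomy $\rho$.
The problem of describing this set dates from Hejhal \cite{Hejhal}.

A \emph{graft} cuts a projective surface along an admissible loop and inserts a projective cylinder, without changing the holonomy (\S\ref{s:grafting}).
The inverse operation is an \emph{ungraft}.
When we count grafts, each one is along a single loop and has weight $2\pi$.
Thus grafting along a multiloop with weights $2\pi n_i$ counts as $\sum n_i$ grafts.

\begin{question}[Grafting Conjecture; {\cite[Problem 12.1.2]{GKM}}]\label{q:GKM}
Are any two elements of $\PP_\rho$ related by finitely many grafts and ungrafts?
\end{question}

For quasifuchsian $\rho$ much more is known.
Goldman \cite{Goldman} showed that every element of $\PP_\rho$ comes from the uniformizable structure by grafting along a weighted multiloop.
Ito \cite{Ito} showed that any two elements can be grafted along weighted multiloops to a common structure.
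Calsamiglia, Deroin and Francaviglia \cite{CDF} showed that one can pass between any two non-uniformizable elements by grafting twice along weighted multiloops, with no ungrafting at all.

Beyond that case, Baba described $\PP_\rho$ for Schottky holonomy \cite{Baba12}, solved Question \ref{q:GKM} locally for all holonomies \cite{Baba15}, and solved it for generic holonomy \cite{Baba17}.
The last result concerns \emph{purely loxodromic} representations, which send every non-trivial element to a loxodromic; almost every holonomy is of this kind.
It says that, given $\Cs,\Cf\in\PP_\rho$, some sequence of grafts takes $\Cs$ to $\Gr_M(\Cf)$ for some weighted multiloop $M$.
Here $M$ depends on both structures, and neither the size of $M$ nor the length of the sequence is controlled.

In this paper we control both.
Write $C\cong(\tau,L)$ for the Thurston coordinates of a projective structure $C$, where $\tau$ is a marked hyperbolic surface and $L$ is a measured lamination (\S\ref{s:thurston}).
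Let $\dwp$ be the Weil--Petersson distance.

\begin{theorem}\label{main}
There is a constant $K$, depending only on $g$, with the following property.
Let $\rho\colon\pi_1(S)\to\PSL$ be purely loxodromic or, more generally, injective and loxodromic on every essential simple closed curve.
Then every $\Cf\cong(\tau_\flat,L_\flat)$ in $\PP_\rho$ has an admissible loop $\ell$ such that, for every $\Cs\cong(\tau_\sharp,L_\sharp)$ in $\PP_\rho$, there is a sequence of grafts
\[
\Cs=C_0\xrightarrow{\Gr_{\ell_1}}C_1\xrightarrow{\Gr_{\ell_2}}\cdots\xrightarrow{\Gr_{\ell_n}}C_n=\Gr_\ell(\Cf)
\]
with
\[
n\leq K\bigl(\dwp(\tau_\sharp,\tau_\flat)+1\bigr).
\]
\end{theorem}

The bound involves neither $\rho$ nor the laminations $L_\sharp$ and $L_\flat$, which may be arbitrarily large.
The number of ungrafts, namely one, is optimal.
Indeed, the developing map of a grafted structure omits at most two points, so a uniformizable quasifuchsian structure is not a graft of anything.

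We do not know whether the linear bound can be replaced by a constant; for quasifuchsian $\rho$ it can, by \cite{Goldman} and the proof of Lemma \ref{l:moves}.
Nor do we prove Theorem \ref{main} for all holonomies.
However, the hypothesis on $\rho$ is used in only one place, Lemma \ref{l:twist}.
In particular the following ingredient needs no hypothesis.
Let $\dpg$ be the distance in the pants graph, and let $P(\tau)$ be a Bers pants decomposition of $\tau$ (\S\ref{s:graphs}).

\begin{theorem}\label{thmB}
For every $R>0$ there is $D=D(g,R)$ such that every projective structure $C\cong(\tau,L)$ on $S$ admits a pants decomposition $P$ with $\dpg(P,P(\tau))\leq D$ and the following property.
Let $c$ be a non-separating loop within distance $R$ of a loop of $P$ in the curve graph.
Then $C$ contains a subsurface, isotopic to the complement of a neighborhood of $c$, whose developing map and holonomy are topologically conjugate to those of a hyperbolic surface with geodesic boundary.
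(In the terms of Definition \ref{d:piece}, $C$ has an ungrafted Fuchsian piece along $c$.)
\end{theorem}

This is a quantitative relative of Baba's Schottky decomposition theorem \cite{Baba10}.
The loops used there cross very little of the measure of $L$, so their complexity depends on the size of $L$.
The loops in Theorem \ref{thmB} may cross any amount of measure.

In the appendix we show that, for most directions of $L_\flat$, even the last ungraft is unnecessary.
Let $\PML$ be the space of projective measured laminations on $S$.

\begin{theorem}\label{thmC}
For $\rho$ as in Theorem \ref{main}, there is an open dense subset $\mathscr U\subset\PML$ such that every $\Cf\cong(\tau_\flat,L_\flat)$ in $\PP_\rho$ with $[L_\flat]\in\mathscr U$ is obtained from every element of $\PP_\rho$ by grafts alone.
\end{theorem}

\subsection{Outline of the proof of Theorem \ref{main}}

As in \cite{Baba17}, we follow a path in the pants graph.
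That paper moves through a sequence of pleated surfaces.
We move instead through a sequence of large subsurfaces with Schottky holonomy, and the proof does not use the grafting theorems of \cite{Baba15,Baba17}.

\emph{Part 1.}
Call a multiloop \emph{Schottky} if its complement is connected and has Schottky holonomy.
In \S\ref{s:chains} we turn a path in the pants graph into a chain of Schottky multiloops of comparable length.
They are produced by high powers of Dehn twists, an idea from \cite{GKM}.
The powers depend on $\rho$, but the length of the chain does not.

A Schottky group is topologically conjugate to a Fuchsian group.
In \S\ref{s:pieces} we use this to apply the methods of \cite{Goldman,Ito,CDF} in the complement of a Schottky multiloop.
There, any weighted grafting locus can be exchanged for any other non-empty one by at most $12g$ grafts.
In \S\ref{s:travel} we follow the chain at a cost of $12g$ grafts per step and deduce Theorem \ref{main} from Theorem \ref{thmB}.

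\emph{Part 2.}
We prove Theorem \ref{thmB}.
In \S\ref{s:thin} we show that its conclusion holds for every loop that is nearly parallel to $L$ and whose complement is made of nearly ideal triangles.
In \S\ref{s:existence} we find such loops at bounded distance from $P(\tau)$.

\section{Preliminaries}

General references are \cite{CEG,Dumas}.
A \emph{loop} is an essential simple closed curve, and a \emph{multiloop} is a non-empty union of disjoint, pairwise non-isotopic loops.
Geometric intersection number is denoted by $i(\cdot,\cdot)$.

\subsection{Projective structures}

Let $F$ be a connected oriented surface and let $\rho\colon\pi_1(F)\to\PSL$ be a homomorphism.
A \emph{projective structure} on $F$ with holonomy $\rho$ is given by a $\rho$-equivariant orientation-preserving local homeomorphism $f\colon\tilde F\to\rs$, the \emph{developing map}.
If $F$ has boundary, we require $f$ to extend a little beyond it.
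We identify $f$ with $f\circ\phi$ whenever $\phi$ is a homeomorphism of $\tilde F$ commuting with $\pi_1(F)$.
The map $f$ is holomorphic for a unique complex structure on $F$.

\subsection{Grafting}\label{s:grafting}

A loop $\ell$ on a projective surface $C$ is \emph{admissible} if $\rho(\ell)$ is loxodromic and $f$ is injective on a lift $\tilde\ell$.
Put the repelling and attracting fixed points of $\rho(\ell)$ at $0$ and $\infty$, and write $f=e^w$ near $\tilde\ell$.
The deck transformation $\ell$ adds a constant $\omega$ to $w$, with $\Re\omega>0$.
We call $\omega$ the \emph{period} of $\ell$.
It does not depend on the orientation of $\ell$, and $\rho(\ell)$ determines it modulo $2\pi i$.

The function $w$ embeds $\ell$ in the cylinder $Z=\C/\omega\Z$, and also in the \emph{Hopf torus} $Z/2\pi i\Z$.
The structure $\Gr^n_\ell(C)$ is obtained by cutting $C$ along $\ell$ and inserting the part of $Z$ between $\ell$ and $\ell+2\pi in$.
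The case $n=1$ is the graft $\Gr_\ell(C)$.
An annular neighborhood of $\ell$ also embeds in the Hopf torus, and moving $\ell$ inside it changes neither the period nor the graft.
So admissible loops can always be made smooth.

If $Y$ is a compact projective surface with admissible boundary loops, let $Y^\infty$ be the open surface obtained by attaching to each boundary loop the half of its cylinder $Z$ that lies on the outer side.

\subsection{Schottky multiloops}\label{s:schottky}

A \emph{Schottky group} is generated by M\"obius maps $\gamma_1,\dots,\gamma_r$ for which there are disjoint closed Jordan disks $D_1,D_1',\dots,D_r,D_r'$ such that $\gamma_k$ maps the exterior of $D_k$ onto the interior of $D_k'$.
Every isomorphism between Schottky groups is induced by an orientation-preserving homeomorphism of $\rs$ \cite{Chuckrow}.

A multiloop $M$ on $S$ is \emph{non-separating} if the compact surface $S_M$ obtained by cutting $S$ along $M$ is connected.
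A \emph{chain} of length $r$ is a sequence $M_0,\dots,M_r$ of non-separating multiloops in which consecutive terms are disjoint and have no isotopic components.

Given $\rho$, a non-separating multiloop $M$ is \emph{Schottky} if $\rho$ maps $\pi_1(S_M)$ isomorphically onto a Schottky group.
In that case $M$ has a \emph{model}, that is, a pair $(W,h)$ where
\begin{itemize}
\item $W$ is a hyperbolic structure on $S_M$ with geodesic boundary, regarded as a projective structure developing into the upper half-plane $\h^2$, with holonomy $j$, and
\item $h$ is an orientation-preserving homeomorphism of $\rs$ with $h\circ j(\gamma)=\rho(\gamma)\circ h$ for all $\gamma\in\pi_1(S_M)$.
\end{itemize}
Composing developing maps with $h$ turns a structure $Y$ with holonomy $j$ into a structure $hY$ with holonomy $\rho|\pi_1(S_M)$.
This correspondence preserves admissible loops and commutes with grafting.
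If the periods of two isotopic admissible loops differ by $2\pi ik$, they still do so after applying $h$.

\subsection{Curve graph and pants graph}\label{s:graphs}

Let $d$ be the distance in the curve graph of $S$, whose edges join disjoint loops.
The pants graph has a vertex for each pants decomposition of $S$.
Its edges are the \emph{elementary moves}, which replace one loop by a loop that meets it minimally.
Every hyperbolic structure $\tau$ has a pants decomposition $P(\tau)$ whose loops have length at most the Bers constant of $S$.
We use three theorems.
\begin{itemize}
\item (Brock \cite{Brock}.) The map $\tau\mapsto P(\tau)$ is a quasi-isometry from $\dwp$ to $\dpg$.
\item (Masur--Minsky \cite[Theorem 3.1]{MM2}.) If every vertex of a geodesic in the curve graph meets a proper essential subsurface essentially, then the projection of the geodesic to the curve graph of that subsurface has uniformly bounded diameter.
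\item (Wright \cite[Theorem 1.1]{Wright}.) The union of two consecutive spheres about a vertex of the curve graph of $S$ is connected. Hence the complement of any ball is connected.
\end{itemize}

\begin{lemma}\label{l:nonsep}
A path in the curve graph between non-separating loops can be replaced by a chain of non-separating loops that is no longer and stays within distance one of the path.
\end{lemma}

\begin{proof}
Consider the first separating loop of the path.
If its two neighbors lie on different sides of it, delete it.
Otherwise replace it by a non-separating loop on the side containing neither.
Repeat.
\end{proof}

\subsection{Generic representations}

A purely loxodromic representation is injective, so it satisfies the more general hypothesis of Theorem \ref{main}.

\begin{lemma}\label{l:fix}
If $\rho$ is injective and $\gamma,\eta\in\pi_1(S)$ do not commute, then $\rho(\gamma)$ and $\rho(\eta)$ have no common fixed point in $\rs$.
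\end{lemma}

\begin{proof}
The stabilizer of a point of $\rs$ is solvable, and solvable subgroups of $\pi_1(S)$ are cyclic.
\end{proof}

\section{Thurston coordinates}\label{s:thurston}

We recall what we need from \cite{KT,KP}.
A projective structure $C$ on $S$ corresponds to a pair $(\tau,L)$ of a marked hyperbolic surface and a measured geodesic lamination on it.
Let $\tilde L$ be the preimage of $L$ in $\tilde\tau=\h^2$.
A \emph{plaque} is a component of $\h^2\setminus\tilde L$.
Bending along $\tilde L$ gives a $\rho$-equivariant $1$-Lipschitz map $\beta\colon\h^2\to\h^3$, which is a totally geodesic isometric embedding on each leaf and on the closure of each plaque.

There is a marking-preserving \emph{collapsing map} $\kappa\colon C\to\tau$; we use the same letter for its lift.
The closed leaves of $L$ are isolated, and the preimage of each is a Euclidean cylinder, which $\kappa$ collapses along the segments orthogonal to its core.
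Off these cylinders $\kappa$ is a homeomorphism.
The developing map has the following properties.
\begin{itemize}
\item If $\kappa(x)$ lies in a plaque, then $f(x)$ is the endpoint of the positive normal ray to the image of the plaque at $\beta(\kappa(x))$.
\item If $\kappa(x)$ lies on a leaf $l$, then $f(x)$ is the endpoint of a ray orthogonal to $\beta(l)$ at $\beta(\kappa(x))$.
\end{itemize}

\part{Short sequences of grafts for generic holonomy}

\section{Chains of Schottky multiloops}\label{s:chains}

In this section $\rho$ is as in Theorem \ref{main}, and loops are geodesics for an auxiliary hyperbolic metric on $S$.
For a multiloop $Q$ and $\nn\in\Z^Q$, let $T_Q^\nn$ be the product of the $n_q$-th powers of the left Dehn twists about the loops $q$ of $Q$.
We say that $\nn$ is \emph{large} if all its entries are large and positive.

\begin{definition}
A non-separating multiloop $M$ is \emph{$Q$-filling} if every loop of $M$ crosses $Q$ and the arcs of $Q\setminus M$ cut $S_M$ into disks and annuli.
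(We do not cut along loops of $Q$ that miss $M$.)
\end{definition}

\begin{lemma}\label{l:twist}
If $M$ is $Q$-filling, then $T_Q^\nn(M)$ is Schottky for all sufficiently large $\nn$.
\end{lemma}

\begin{proof}
We must show that $\rho'=\rho\circ(T_Q^\nn)_*$ maps $\pi_1(S_M)$ isomorphically onto a Schottky group.
The lifts of the arcs of $Q\setminus M$ cut the universal cover of $S_M$ into convex regions, arranged in a tree.
The stabilizer $G_V$ of a region $V$ is trivial or generated by a loop.
So, if $\Omega_V$ is the domain of discontinuity of $\rho(G_V)$, then $\Omega_V/\rho(G_V)$ is a sphere or a Hopf torus.

Let $a$ be one of the arcs bounding $V$, co-oriented out of $V$.
It lies on a lift of a loop $q$ of $Q$.
Let $q_a\in\pi_1(S)$ be the generator of the stabilizer of that lift which translates to the left, let $n_a=n_q$, and let $z_a$ be the attracting fixed point of $\rho(q_a)$.
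If $\bar a$ is the same arc seen from the adjacent region, then $q_{\bar a}=q_a^{-1}$.

Since $V$ is convex, its arcs lie on distinct lifts of $Q$.
None of these lifts is the axis of $G_V$, because they all cross lifts of $M$.
By Lemma \ref{l:fix}, the points $z_a$ belonging to $V$ are distinct points of $\Omega_V$, and they form finitely many $\rho(G_V)$-orbits.
Choose closed round disks $D_a\subset\Omega_V$ about them, equivariantly under $\pi_1(S_M)$, so that the disks belonging to any one region are disjoint.
There are finitely many orbits of arcs.
Hence, for large $\nn$,
\begin{equation}\label{e:pingpong}
\rho(q_a)^{n_a}\bigl(\rs\setminus\operatorname{int}D_{\bar a}\bigr)\subset\operatorname{int}D_a\quad\text{for every }a.
\end{equation}

Fix a region $V_0$.
If $a_1,\dots,a_r$ are the arcs crossed on the way from $V_0$ to $V$, put $g_V=\rho(q_{a_1})^{n_{a_1}}\cdots\rho(q_{a_r})^{n_{a_r}}$.
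With a base point in $V_0$, we have $\rho'(\gamma)=g_{\gamma V_0}\,\rho(\gamma)$ for $\gamma\in\pi_1(S_M)$.
Consider the sets
\[
\Delta_V=g_V\Bigl(\Omega_V\setminus\bigcup_a\operatorname{int}D_a\Bigr).
\]
If $V'$ is adjacent to $V$ along $a$, then by \eqref{e:pingpong} the set $\Delta_{V'}$ and all its other holes lie inside the hole $g_V(D_a)$, and an annulus joins $\Delta_V$ to $\Delta_{V'}$.
By induction along the tree, all these sets and annuli have disjoint interiors.
The group $\pi_1(S_M)$ permutes them through $\rho'$ just as it permutes the regions and arcs.

Now take one $\Delta_V$ for each vertex, and one annulus for each edge, of a connected fundamental domain in the tree.
When $G_V$ is cyclic, replace $\Delta_V$ by the fundamental domain obtained by cutting the Hopf torus along a loop that avoids the disks and lifts to a closed curve.
The union is bounded by disjoint Jordan curves, which are paired by the images of a free basis of $\pi_1(S_M)$ as in the definition of a Schottky group.
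\end{proof}

\begin{lemma}\label{l:connect}
Any two $Q$-filling multiloops are joined by a chain of $Q$-filling multiloops.
\end{lemma}

\begin{proof}
Fix a loop $q$ of $Q$, and let $M$ be $Q$-filling.
Every loop of $Q$ meets $S_M$ essentially.
Using a pseudo-Anosov map of $S_M$, choose a non-peripheral loop $c_1\subset S_M$ that is non-separating in $S$ and far from the projection of $Q$ in the curve graph of $S_M$.
Then $c_1$ crosses every loop of $Q$.
A loop disjoint from both $c_1$ and $Q$ could not belong to $M$, so its projection to $S_M$ would be close to both, which is impossible.
Thus $c_1$ is $Q$-filling and $d(q,c_1)\geq2$.

In the same way choose non-separating loops $c_2\subset S_{c_1}$ and $c_3\subset S_{c_2}$ far from the projections of $q$.
The only loop that misses $S_{c_k}$ is $c_k$.
So, by the theorem of Masur and Minsky, every geodesic from $q$ to $c_{k+1}$ passes through $c_k$.
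Hence $d(q,c_2)\geq3$ and $d(q,c_3)\geq4$.

Do this for both of the given multiloops.
By Wright's theorem and Lemma \ref{l:nonsep}, the two resulting loops $c_3$ are joined by a chain of non-separating loops at distance at least $3$ from $q$.
Every such loop fills $S$ together with $q$, and so it is $Q$-filling.
\end{proof}

\begin{proposition}\label{p:chain}
There are constants $B$ and $K_1$, depending only on $g$, with the following property.
Let $P,P'$ be pants decompositions, and let $m'$ be a loop of $P'$.
Then there is a chain of Schottky multiloops $M_0,\dots,M_r$ such that
\[
r\leq K_1(\dpg(P,P')+1),\qquad i(M_0,P)\leq B,\qquad i(M_r,P')\leq B,
\]
and $m'$ is a non-peripheral loop of $S_{M_r}$.
\end{proposition}

\begin{proof}
For a loop $m$ of a pants decomposition $P$, a \emph{marker} of $(P,m)$ is a $(P\setminus m)$-filling multiloop disjoint from $m$.
Markers exist: in each component of $S\setminus m$, choose a non-separating loop that crosses all loops of $P$ in that component and fills it together with them.
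A marker of $(P,m)$ is $P$-filling, and the twist about $m$ fixes it.

Suppose that an elementary move replaces $m\in P$ by $\bar m\in\bar P$, and let $Q=P\cap\bar P$.
Choose markers of $(P,m)$ and $(\bar P,\bar m)$, and join them by a chain of $Q$-filling multiloops (Lemma \ref{l:connect}).
There are finitely many elementary moves up to the mapping class group.
So we can make these choices in such a way that the chains have length at most $K_0=K_0(g)$ and each marker meets its own pants decomposition at most $B=B(g)$ times.
Call a marker \emph{short} if it satisfies this last bound.

\begin{claim}\label{c:markers}
After increasing $K_0$, the following holds.
If $M$ and $M'$ are short markers for two loops of $P$, possibly equal, and $\nn,\nn'$ are sufficiently large, then $T_P^\nn(M)$ and $T_P^{\nn'}(M')$ are joined by a chain of Schottky multiloops of length at most $(3g-2)K_0$.
\end{claim}

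By Dehn--Thurston coordinates, the short markers for the loops of $P$ fall into finitely many orbits under the twists about $P$.
Choose representatives, and join each pair by a chain of $P$-filling multiloops.
As there are finitely many pants decompositions up to the mapping class group, we may assume that these chains have length at most $K_0$.
Shifting $\nn$ and $\nn'$ by fixed vectors, we may also assume that $M$ and $M'$ are representatives.
By Lemma \ref{l:twist}, every sufficiently large twist takes all these finitely many chains to chains of Schottky multiloops.

Let $M^1,\dots,M^{3g-3}$ be representatives that are markers for the loops $m_1,\dots,m_{3g-3}$ of $P$.
Follow the twisted chains from $M$ through $M^1,\dots,M^{3g-3}$ to $M'$, starting with the twist $\nn$.
At $M^k$, change the $k$-th entry of the twist from that of $\nn$ to that of $\nn'$; this does not change the twisted multiloop.
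The claim follows.

Finally, take a geodesic from $P$ to $P'$ in the pants graph.
For each of its moves, apply a large twist about $Q$ to the chain chosen above.
This gives a chain of Schottky multiloops by Lemma \ref{l:twist}.
Its two ends can be written as large twists of short markers about the two whole pants decompositions, because the remaining twist acts trivially on each.
Use Claim \ref{c:markers} to connect consecutive chains, and to end at a twisted short marker of $(P',m')$.
\end{proof}

\section{Grafting inside a Fuchsian piece}\label{s:pieces}

\subsection{Hyperbolic surfaces with boundary}

Let $W$ be a hyperbolic structure with geodesic boundary on $S_M$, for a non-separating multiloop $M$, and let $j$ be its holonomy.
A \emph{weighted multiloop} $N$ in $W$ is a possibly empty collection of disjoint non-peripheral simple closed geodesics with positive integer weights.
We picture a loop of weight $m$ as $m$ parallel loops, and $\Gr_NW$ is obtained by grafting $m$ times along it.
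The \emph{negative part} of a structure with holonomy $j$ is the set of points that develop into the lower half-plane.
For $\Gr_NW$ it is a union of annuli whose cores form $N$.

\begin{lemma}\label{l:goldman}
Let $Y$ be a projective structure on $S_M$ with holonomy $j$ whose developing map takes each boundary line homeomorphically onto the corresponding boundary geodesic of $\tilde W$.
Then $Y$ is $\Gr_NW$, for some weighted multiloop $N$, with finitely many grafting cylinders attached along the boundary.
\end{lemma}

\begin{proof}
Glue the mirror image $\bar W$ of $W$ to $Y$.
We get a closed projective surface with the same holonomy and orientation as the hyperbolic surface $\Sigma=W\cup\bar W$.
By Goldman's theorem \cite{Goldman}, it is obtained by grafting $\Sigma$ along weighted disjoint geodesics, which represent the cores of the negative part.
As $\bar W$ misses the negative part, these geodesics lie in $W$, possibly on its boundary.

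In the universal cover of the grafted $\Sigma$, exactly one component of $f^{-1}(\h^2)$ is invariant under the non-abelian group $\pi_1(\bar W)$, and $f$ is injective on it.
So the isomorphism matches the two copies of $\bar W$, and hence their complements.
\end{proof}

Let $\gamma$ be a loop in $W$ with $k=i(N,\gamma)>0$.
Cut $N$ at its $k$ crossings with $\gamma$, and rejoin each strand to the next one to the left.
Call the result $t_\gamma N$; it is a $1/k$ Dehn twist of $N$.
The arcs in $W\setminus\gamma$ are unchanged, so $t_\gamma N$ is again a weighted multiloop with $i(t_\gamma N,\gamma)=k$, and $t_\gamma$ is invertible.

For closed surfaces the next lemma is due to Ito \cite{Ito} and to Calsamiglia, Deroin and Francaviglia \cite{CDF}.
We include a proof since we need the boundary and the periods.

\begin{lemma}\label{l:fractional}
There are admissible loops $\gamma^+,\gamma^-$ in the interior of $\Gr_NW$, isotopic to $\gamma$, with periods $\operatorname{length}(\gamma)\pm2\pi ik$.
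For $n\geq1$, the two structures $\Gr^n_{\gamma^\pm}(\Gr_NW)$ are, in some order, $\Gr_{t_\gamma^nN}W$ and $\Gr_{t_\gamma^{-n}N}W$.
\end{lemma}

\begin{proof}
Fix a small angle $\theta\neq0$.
At each point $x\in\tilde W$ where a lift of the geodesic $\gamma$ crosses a lift $\nu$ of $N$, rotate $\nu$ about $x$ by $\theta$, and let $O_x\subset\rs$ be the circle containing the rotated geodesic.
The circles along one lift $\nu$ are disjoint, as they cross it at equal angles.
The circles along one lift of $\gamma$ are disjoint if $\theta$ is small.

Normalize a lift $\tilde\gamma$ to be the positive imaginary axis, and let $x$ be a crossing with a lift $\nu$ of weight $m$.
For small $\eta>0$, the circles $e^tO_x$ with $|t|\leq\eta$ fill a thin annulus $A_x$, which meets $\nu$ in one short arc.
Replace the segment $[e^{-\eta}x,e^\eta x]$ of $\tilde\gamma$ by a spiral in $A_x$ along which $t$ increases steadily.
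Let the spiral make $m$ full turns, in the direction in which $O_x$ crosses $\nu$ from the side of $0$ to the side of $\infty$.
It crosses $\nu$ exactly $m+1$ times.
So it is the development of a path through the $m$ copies of $\rs\setminus\overline\nu$ that grafting inserts along $\nu$.

Do this equivariantly at all crossings.
For small $\eta$, the annuli along each lift of $N$ are disjoint, so we get a simple loop on $\Gr_NW$.
The annuli along $\tilde\gamma$ are also disjoint, so this loop is admissible.
All the spirals turn about $0$ in the same sense, which is reversed with the sign of $\theta$.
This gives $\gamma^\pm$ and their periods.

Let $\alpha_s$ $(s\in\Z)$ be the successive arcs in which a lift of $\gamma^\pm$ crosses the negative part.
In the coordinate $w=\log f$, the lower half-plane becomes a family of horizontal strips, and the lift crosses each strip once.
Hence the region between the lift and its translate by $2\pi in$ meets each strip in a rectangle, which joins $\alpha_s$ on the first curve to the copy of $\alpha_{s\mp n}$ on the second.
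So the cores of the negative part of $\Gr^n_{\gamma^\pm}(\Gr_NW)$ form $t_\gamma^nN$ for one sign and $t_\gamma^{-n}N$ for the other.
They have no peripheral component, and Lemma \ref{l:goldman} completes the proof.
\end{proof}

\begin{lemma}\label{l:moves}
If $N$ and $N'$ are weighted multiloops in $W$ and $N'\neq\emptyset$, then at most $12g$ grafts in the interior take $\Gr_NW$ to $\Gr_{N'}W$.
\end{lemma}

\begin{proof}
After one graft we may assume that $N\neq\emptyset$.
Call $N\mapsto t_\gamma^{\pm1}N$ a \emph{move}.
Moves are reversible, and each is realized by one graft (Lemma \ref{l:fractional}).
Put $\xi=3g-3$.

Suppose that a loop $\nu$ of $N$ has weight $m>1$.
Extend the support of $N$ to a pants decomposition of $W$, and let $\alpha$ be a loop that replaces $\nu$ in an elementary move.
In the one-holed torus or four-holed sphere filled by $\nu$ and $\alpha$, the move $t_\alpha$ replaces the class $(m,0)$ by the primitive class $(m,\pm1)$, which is a single loop.
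The rest of $N$ is unchanged.
So, after at most $\xi$ moves, $N$ consists of loops $\nu_1,\dots,\nu_r$ of weight one, with $r\leq\xi$.
Do the same for $N'$.

Now choose a loop $\gamma$ crossing every loop of $N$ and of $N'$.
Then
\[
t_\gamma N=t_{\nu_1}^{-1}\cdots t_{\nu_r}^{-1}\gamma,
\]
because both sides resolve all crossings of $N\cup\gamma$ in the same way (this is the product of \cite{Luo}).
So $N$ is within $\xi+1$ moves of $\gamma$, and so is $N'$.
In all we have used at most $4\xi+3\leq12g$ grafts.
\end{proof}

\subsection{Fuchsian pieces}

In the rest of this section the holonomy $\rho$ is arbitrary.

\begin{definition}\label{d:piece}
Let $M$ be a Schottky multiloop.
A \emph{Fuchsian piece} of $C\in\PP_\rho$ along $M$ is a compact subsurface of $C$, isotopic to the complement of a neighborhood of $M$, whose projective structure is $h\Gr_NW$ for some model $(W,h)$ and some weighted multiloop $N$.
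It is \emph{ungrafted} if $N=\emptyset$.
\end{definition}

Given a Fuchsian piece, let $C[N']\in\PP_\rho$ be the result of replacing it by $h\Gr_{N'}W$.
Thus $C=C[N]$.
The geodesics of $W$ give admissible loops on $C[\emptyset]$, and $C[N']=\Gr_{N'}(C[\emptyset])$.
Lemma \ref{l:moves} gives the following.

\begin{corollary}\label{c:moves}
If $N'\neq\emptyset$, then at most $12g$ grafts take $C[N]$ to $C[N']$.
\end{corollary}

The next proposition produces new Fuchsian pieces.

\begin{proposition}\label{p:piece}
Let $M$ be a Schottky multiloop whose loops are admissible on $C\in\PP_\rho$, and let $C_M$ be $C$ cut along $M$.
Then there are a model $(W,h)$ and a weighted multiloop $N$ with
\[
(C_M)^\infty=(h\Gr_NW)^\infty.
\]
The model can be chosen to depend only on $\rho$, the isotopy class of $M$ and the periods of its loops.
For all large $n$, the structure $\Gr_M^n(C)$ has the Fuchsian piece $h\Gr_NW$ along $M$.
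\end{proposition}

\begin{proof}
Start with any model $(W,h)$, and put $Y=h^{-1}C_M$.
Each boundary loop $b$ of $Y$ is admissible, with period $l_b+2\pi ik_b$, where $l_b$ is its length in $W$ and $k_b\in\Z$.
We will change $h$ so that all $k_b$ vanish.

\emph{Step 1: the sum of the $k_b$ is even.}
Make the boundary of $Y$ smooth, identify $Y$ with $W$ by a diffeomorphism, and choose a nowhere zero vector field $v$.
The map $(z,\dot z)\mapsto\pm\dot z^{-1/2}(z,1)$ identifies the space of non-zero tangent vectors to $\rs$ equivariantly with $(\C^2\setminus\{0\})/\pm1$.
On the universal cover, $df(v)$ lifts to a map into $\C^2\setminus\{0\}$, and this map is equivariant under a unique lift $J_Y$ of $j$ to $\operatorname{SL}(2,\C)$.

Write $f=e^w$ along a boundary loop $b$.
Since $b$ is embedded and essential in its cylinder $Z$, the derivative of $w$ along $b$ has winding number zero.
If $v$ winds $r_b$ times relative to the tangent of $b$, it follows that
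\[
J_Y(b)=(-1)^{r_b+k_b}\operatorname{diag}(e^{l_b/2},e^{-l_b/2}).
\]
The same formula holds for $J_W$ with $k_b=0$.
So the two lifts differ by a character $\pi_1(W)\to\{\pm1\}$ with value $(-1)^{k_b}$ on $b$.
As $\partial W$ is null-homologous, $\sum k_b$ is even.

\emph{Step 2: changing the model.}
Let $\sigma$ be a simple geodesic arc in $W$, orthogonal to $\partial W$ at both ends.
The circles containing the lifts of $\sigma$ are disjoint, lie in the domain of discontinuity $\Omega$ of $j(\pi_1W)$, and project homeomorphically to one loop of $\Omega/j(\pi_1W)$.
Lift the Dehn twist about that loop to a homeomorphism $\psi$ of $\Omega$ supported in annuli about these circles.
The diameters of the annuli tend to zero, so $\psi$ extends by the identity over the limit set.
It commutes with $j(\pi_1W)$.

The axis of $j(b)$ crosses one such circle per period for each endpoint of $\sigma$ on $b$.
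Each of these circles separates the fixed points of $j(b)$, and $\psi$ makes the axis turn once about it, always in the same sense.
So replacing $h$ by $h\psi^{\pm1}$ adds to every $k_b$, or subtracts from every $k_b$, the number of endpoints of $\sigma$ on $b$.
Any two boundary loops, equal or not, are joined by such an arc.
By Step 1 we can therefore make all $k_b$ zero, and the choices involved depend only on the periods.

\emph{Step 3: conclusion.}
Each end of $Y^\infty$ is now a half of $\C/l_b\Z$.
It contains circles $\Im w\equiv\pi/2\pmod{2\pi}$, which develop onto the axis of $j(b)$ in $\h^2$.
Cut each end along such a circle and apply Lemma \ref{l:goldman}.
The grafting cylinders along the boundary can be absorbed into the ends, so $Y^\infty=(\Gr_NW)^\infty$.
Finally, every compact subset of $(C_M)^\infty$ embeds in $\Gr_M^n(C)$ for large $n$.
\end{proof}

When $M$ is a single loop $c$, we also need to describe the rest of the surface.
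In the model just constructed, both boundary loops of $hW$ have the period of $c$.
They embed in the Hopf torus of $c$ and lift to its cylinder $Z$.
Fix lifts $b_1,b_2$, numbered so that the surface lies below $b_1$ and above $b_2$.
For a large integer $a$, let
\[
C(h,N,a)\in\PP_\rho
\]
be obtained by gluing to $h\Gr_NW$ the part of $Z$ between $b_1$ and $b_2+2\pi ia$.
The gluing, marking included, is determined by $\rho$, because the developing map is injective on each boundary line.

\begin{lemma}\label{l:height}
If $M=c$ in Proposition \ref{p:piece}, then there is $a\in\Z$ with $\Gr_c^n(C)=C(h,N,a+n)$ for all large $n$.
\end{lemma}

\begin{proof}
We obtain $\Gr^n_c(C)$ by truncating the two ends of $(C_c)^\infty$ and gluing them by the translation by $2\pi in$; for large $n$ both truncations can be made far out.
There, the coordinates $w$ on the ends of $(C_c)^\infty$ and of $(h\Gr_NW)^\infty$ are logarithms of the same developing map.
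So they differ by constant multiples of $2\pi i$.
\end{proof}

\section{Sequence of grafts following a chain}\label{s:travel}

We now prove Theorem \ref{main}, assuming Theorem \ref{thmB}, whose proof in Part 2 is independent of this section.
The next two propositions hold for arbitrary $\rho$.

\begin{proposition}\label{p:travel}
Let $M_0,\dots,M_r$ be a chain of Schottky multiloops.
If $C\in\PP_\rho$ has a Fuchsian piece along $M_0$, then at most $12gr$ grafts take $C$ to a structure with a Fuchsian piece along $M_r$.
\end{proposition}

\begin{proof}
It suffices to treat $r=1$.
The loops of $M_1$ are non-peripheral in $S_{M_0}$, so they are represented by disjoint admissible loops on $C[\emptyset]$.
By Proposition \ref{p:piece}, the structure $\Gr^n_{M_1}(C[\emptyset])=C[nM_1]$ has a Fuchsian piece along $M_1$ for large $n$.
By Corollary \ref{c:moves}, it is reached from $C$ by at most $12g$ grafts, however large $n$ is.
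\end{proof}

\begin{proposition}\label{p:land}
Suppose that $\Cf\in\PP_\rho$ has an ungrafted Fuchsian piece along a loop $c_\flat$.
Let $c$ and $\ell$ be disjoint non-peripheral loops in this piece, given by geodesics of the model, such that $c$ is Schottky and does not separate $S_{c_\flat}$.
If $C\in\PP_\rho$ has any Fuchsian piece along $c_\flat$, then at most $36g$ grafts take $C$ to $\Gr_\ell(\Cf)$.
\end{proposition}

\begin{proof}
The loop $c$ is admissible on $\Cf$, with some period $\omega$.
The model for the piece of $C$ gives an admissible representative of $c$ on $C[\emptyset]$, with period $\omega-2\pi ik$ for some $k\in\Z$.
Choose a loop $\alpha\subset S_{c_\flat}$ with $i(\alpha,c)=1$, and put $C'=C[\,|k|\alpha\,]$.
Then $C'$ has an admissible representative of $c$ with period exactly $\omega$: this is clear if $k=0$, and follows from Lemma \ref{l:fractional} otherwise.
In both cases $\Gr^n_c(C')$ has the form $C[N_n]$ with $N_n\neq\emptyset$, for every $n\geq1$.

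For $s\geq1$ put $E_s=\Gr_\ell^s(\Cf)$.
The loop $c$ is admissible with period $\omega$ on $C'$ and on every $E_s$.
So Proposition \ref{p:piece} and Lemma \ref{l:height} apply to all of them with one and the same model $(W,h)$ of $c$.
For large $n$ they give
\[
\Gr_c^n(C')=C(h,N,a+n),\qquad\Gr_c^n(E_s)=C(h,N'_s,a_s+n).
\]

We claim that $N'_s\neq\emptyset$ for large $s$.
Indeed, $(h\Gr_{N'_s}W)^\infty$ contains $s$ consecutive grafting cylinders of $\ell$, which form an annulus whose modulus tends to infinity with $s$.
In the fixed Riemann surface $(hW)^\infty$, annuli about the non-peripheral loop $\ell$ have bounded modulus.

Fix such an $s$.
Take $n$ large, and put $n'=n+a-a_s$.
Each arrow in
\begin{align*}
C&\longrightarrow C[N_n]=C(h,N,a+n)\\
&\longrightarrow C(h,N'_s,a+n)=\Gr_c^{n'}(E_s)=\Cf[n'c+s\ell]\\
&\longrightarrow\Cf[\ell]=\Gr_\ell(\Cf)
\end{align*}
takes at most $12g$ grafts, by Corollary \ref{c:moves} applied in turn to the piece of $C$, the piece along $c$, and the piece of $\Cf$.
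\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $B$ be the constant of Proposition \ref{p:chain}.
Choose $R_0$ so that any two loops meeting at most $B$ times are within distance $R_0$ in the curve graph.
Apply Theorem \ref{thmB} to $\Cs$ and $\Cf$ with $R=R_0+2$, obtaining pants decompositions $P_\sharp$ and $P_\flat$.
Pick non-separating loops $c_\sharp\in P_\sharp$ and $c_\flat\in P_\flat$.
Then $\Cs$ and $\Cf$ have ungrafted Fuchsian pieces along $c_\sharp$ and $c_\flat$, and every non-separating loop within distance $R$ of either of these loops is Schottky.
Choose $c$ and $\ell$ as in Proposition \ref{p:land}.
This is possible because $S_{c_\flat}$ has positive genus and two boundary components, and the choice depends only on $\Cf$.

Let $M_0,\dots,M_r$ be the chain given by Proposition \ref{p:chain} for $P_\sharp$ and $P_\flat$.
A non-separating loop in the interior of $S_{M_0}$ that is not peripheral lies within distance $R_0+1$ of $c_\sharp$.
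By Lemma \ref{l:nonsep}, $c_\sharp$ is therefore joined to $M_0$ by a chain of Schottky multiloops of length at most $R$.
The same holds for $M_r$ and $c_\flat$.
By Propositions \ref{p:travel} and \ref{p:land}, at most $12g(r+2R+3)$ grafts take $\Cs$ to $\Gr_\ell(\Cf)$.
Finally,
\[
r\leq K_1\bigl(\dpg(P(\tau_\sharp),P(\tau_\flat))+2D+1\bigr),
\]
and Brock's theorem gives the stated bound.
\end{proof}

\part{Fuchsian pieces in an arbitrary projective surface}

\section{Complement of a thin loop}\label{s:thin}

Let $C\cong(\tau,L)$ be a projective structure on $S$ with arbitrary holonomy $\rho$.

\begin{definition}
A non-separating simple closed geodesic $c$ on $\tau$ is \emph{$\delta$-thin} for $(\tau,L)$ if
\begin{itemize}
\item[(i)] every crossing of $c$ with a leaf of $L$ has angle less than $\delta$, and
\item[(ii)] the surface $W$ obtained by cutting $\tau$ along $c$ is divided into right-angled hexagons by geodesic arcs of length less than $\delta$.
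\end{itemize}
\end{definition}

\begin{proposition}\label{p:thin}
There is an absolute constant $\delta>0$ such that, if $c$ is $\delta$-thin, then $c$ is Schottky and $C$ has an ungrafted Fuchsian piece along $c$.
\end{proposition}

For small $\delta$ each hexagon is close to an ideal triangle, and it has a center equidistant from its three long sides.
Joining the centers of adjacent hexagons by geodesic segments, we get a trivalent graph $\Theta$, embedded as a spine of $W$.
We will show that $f$ is injective on the universal cover of a copy of $\Theta$ in $C$.

\begin{lemma}\label{l:spine}
Given $\epsilon>0$, the following hold if $\delta$ is small enough.
The edges of $\Theta$ have length greater than $6$ and meet at angles greater than $\pi/2$.
The lamination $L$ meets an edge only at distance more than $3$ from its ends, and only at angles less than $\epsilon$.
\end{lemma}

\begin{proof}
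As $\delta\to0$, the edges at a vertex converge to the rays from the center of an ideal triangle to its vertices.
This gives the first assertion.

Each lifted edge has both ends within distance $1$ of one lift of $c$.
So, at distance at least $T$ from both ends, its tangent line is within $O(e^{-T})$ of a tangent line of $c$.
Fix $T>3$ so large that a geodesic crossing the edge there at an angle at least $\epsilon$ must cross $c$ at an angle at least $\epsilon/2$.
If $\delta<\epsilon/2$, no leaf does this.

It remains to see that no leaf meets an edge within distance $T$ of an end.
Otherwise, letting $\delta\to0$, we would obtain a complete geodesic through an interior point of an ideal triangle.
Such a geodesic crosses a side at a positive angle, which contradicts condition (i).
\end{proof}

Let $e\subset\h^2$ be an oriented lifted edge.
Let $y_0<y_1$ be its points at distance $2$ from its ends, and put
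\[
E=\{y_0,y_1\}\cup(e\cap\tilde L).
\]
For $y\in e\cap\tilde L$, let $u(y)$ be the $\beta$-image of the forward unit tangent vector at $y$ to the leaf through $y$.
For $y=y_0,y_1$, use the tangent vector to $e$ instead.
The plane in $\h^3$ orthogonal to $u(y)$ bounds two closed round disks in $\rs$.
Let $D(y)$ be the one toward which $u(y)$ points.
By \S\ref{s:thurston},
\begin{equation}\label{e:circle}
f(\kappa^{-1}(y))\subset\partial D(y)\quad\text{for all }y\in E.
\end{equation}
Nested round circles are used to find admissible loops in \cite{Baba15}.
Here we choose the circles orthogonal to the leaves, so that the estimate does not involve the measure of $L$.

\begin{lemma}\label{l:nested}
There is an absolute constant $\epsilon>0$ such that, under the conclusions of Lemma \ref{l:spine}, we have $D(y')\subset\operatorname{int}D(y)$ for all $y<y'$ in $E$.
\end{lemma}

\begin{proof}
Let $s$ be the distance from $y$ to $y'$.
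By transitivity, it is enough to consider two cases.

\emph{Case One: $y$ and $y'$ lie on leaves $l$ and $l'$, and $s\leq1$.}
Parametrize the leaves forward by arc length, with $l(0)=y$ and $l'(0)=y'$.
The angle bound shows that $l(s)$ is within $O(\epsilon s)$ of $l'(0)$; here and below the constants are absolute.
The directions of disjoint geodesics depend on the point in a Lipschitz way \cite{CEG}.
Hence $l(s+t)$ is within $O(\epsilon s)$ of $l'(t)$ for $0\leq t\leq1$.
As $\beta$ is $1$-Lipschitz, the same is true of the geodesics $\beta\circ l$ and $\beta\circ l'$.

Work in the hyperboloid model, with coordinates centered at $p=\beta(y)$, and write $u=u(y)$, $u'=u(y')$.
The previous estimate gives
\[
u'-u=(\sinh s)\,p+(\cosh s-1)\,u+O(\epsilon s).
\]
Since $\sinh s-(\cosh s-1)=1-e^{-s}\geq s/2$, this vector is future timelike when $\epsilon$ is small.
So $\langle x,u'\rangle<\langle x,u\rangle$ for every future null vector $x$.
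As $D(y)$ is given by $\langle x,u\rangle\geq0$, the inclusion follows.

\emph{Case Two: $y$ and $y'$ are consecutive in $E$, and $s\geq1$.}
Then $\beta([y,y'])$ is a geodesic segment of length at least $1$, and $u(y),u(y')$ make angles less than $\epsilon$ with it.
For small $\epsilon$, the circles $\partial D(y)$ and $\partial D(y')$ lie strictly on opposite sides of the plane that bisects the segment orthogonally.
This gives the inclusion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:thin}]
Take $\epsilon$ from Lemma \ref{l:nested}, and then $\delta$ from Lemma \ref{l:spine}.
For an edge $e$, let $A_e$ be the closed annulus between $\partial D(y_0)$ and $\partial D(y_1)$.

If $y<y'$ are consecutive in $E$, the segment $(y,y')$ lies in a plaque.
The planes bounded by $\partial D(y)$ and $\partial D(y')$ are orthogonal to the image of this plaque, and $\beta((y,y'))$ lies strictly between them.
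So $f$ embeds $\kappa^{-1}((y,y'))$ in the open annulus between the two circles.
Together with \eqref{e:circle} and Lemma \ref{l:nested}, this shows that $f$ maps the arc $\kappa^{-1}([y_0,y_1])$ across $A_e$, and that it can identify two points only if they lie in one fiber of $\kappa$.

A non-trivial fiber occurs where $e$ crosses a lift $l$ of a closed leaf, and we remove it as follows.
Put the endpoints of $\beta(l)$ at $0$ and $\infty$, and write $f=e^w$, so that the fiber is a vertical segment in $\Re w=0$.
In the two adjacent plaques, $\Re w$ is the coordinate of the orthogonal projection to $l$, so it is strictly monotone along the arc.
For small $\eta$, the only part of the arc that develops into the annulus $|\Re w|\leq\eta$ is thus a slight extension of the fiber.
Replace that part by the straight segment in the coordinate $w$ with the same endpoints.
After doing this at the finitely many such fibers in $C$, we have a graph $\Theta'\subset C$, isotopic to $\kappa^{-1}(\Theta)$, such that $f$ embeds the middle part of each lifted edge $e$ as an arc across $A_e$.

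At a vertex $v$ of the universal cover $\tilde\Theta$, the tripod with legs of length $2$ lies in one plaque.
The three disks $D(y_0)$ of the outgoing edges are disjoint, since the legs meet at angles greater than $\pi/2$.
The closure $\Delta_v$ of their complement is a pair of pants, and $f$ embeds the tripod in it.

The sets $\Delta_v$ and $A_e$ are nested according to the tree $\tilde\Theta$.
So they have disjoint interiors, and $\pi_1(W)$ permutes them through $\rho$.
Their union over a connected fundamental domain in the tree is bounded by disjoint circles, paired by a free basis.
Hence $c$ is Schottky, the union of all the sets is the domain of discontinuity, and $f$ embeds $\tilde\Theta'$ in it.

The same construction with $L$ replaced by the empty lamination decomposes the domain of discontinuity of the Fuchsian holonomy $j$ of $W$.
Choose orientation-preserving homeomorphisms between corresponding pants and annuli, equivariantly, so that they agree on the circles and carry $\tilde\Theta$ to $f(\tilde\Theta')$.
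They extend over the limit sets, whose points are the intersections of nested sequences of disks.
This gives a model $(W,h)$.

For a thin regular neighborhood $V$ of $\Theta'$, the map $h^{-1}\circ f$ induces a homeomorphism from $V$ onto a regular neighborhood of $\Theta$ in $\h^2/j(\pi_1W)$.
A compactly supported isotopy of $\h^2/j(\pi_1W)$ expands this neighborhood to $W$.
Its lift to $\h^2$ moves points a bounded distance, so it extends by the identity to $\rs$.
Changing $h$ by the resulting homeomorphism, we get $V=hW$.
\end{proof}

\section{Existence of thin loops}\label{s:existence}

Theorem \ref{thmB} follows at once from Proposition \ref{p:thin} and the next statement, which involves only hyperbolic geometry.

\begin{proposition}\label{p:exist}
Given $\delta,R>0$, there is $D=D(g,\delta,R)$ such that for every $(\tau,L)$ there is a pants decomposition $P$ with $\dpg(P,P(\tau))\leq D$ for which every non-separating loop within distance $R$ of a loop of $P$ is $\delta$-thin.
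\end{proposition}

We use two standard facts \cite{CEG}.
Hausdorff convergence of geodesic laminations implies Hausdorff convergence of their sets of tangent lines.
If $L_k\to L$ in $\PML$, then every Hausdorff limit of the supports contains the support of $L$; in particular the angles at which $L_k$ crosses $L$ tend to zero.

\begin{proof}
Suppose not, and choose $(\tau_k,L_k)$ for which no $P$ within distance $k$ of $P(\tau_k)$ works.
We will find a single $P$ that works for all large $k$, after changing markings and passing to a subsequence.

\emph{Step 1: normalization.}
We may assume that all $P(\tau_k)$ equal one pants decomposition $Q$, and that the lengths of its loops converge.
Let $A$ be the set of loops of $Q$ whose lengths tend to zero.
We may assume that the Fenchel--Nielsen twists about the other loops are bounded.
Then each $q\in Q\setminus A$ is crossed by a loop $q^*$ that misses the rest of $Q$ and has bounded length on the $\tau_k$.
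Let $\mathcal B$ consist of $Q$ and the loops $q^*$.

Choose a loop $\gamma_k$ that crosses every loop of $Q$ and is so close to $L_k$ in $\PML$ that, on $\tau_k$,
\begin{equation}\label{e:approx}
\begin{gathered}
\text{a geodesic crossing $L_k$ at an angle $\geq\delta$}\\
\text{crosses $\gamma_k$ at an angle $\geq\delta/2$.}
\end{gathered}
\end{equation}
(If $L_k$ is empty, this is no condition.)

Fix a hyperbolic structure $X$ on $S$.
For $a\in A$, a power of the twist about $a$ brings the annular projection of $\gamma_k$ to $a$ into a fixed bounded set, and twists about the other loops of $A$ move this projection by a bounded amount \cite[\S2.4]{MM2}.
These twists fix $\mathcal B$.
So, applying them to $(\tau_k,L_k,\gamma_k)$, we may assume that on $X$ the geodesic $\gamma_k$ crosses each $a\in A$ somewhere at an angle bounded away from zero.
Let $\lambda$ be the Hausdorff limit on $X$ of a subsequence of the $\gamma_k$.
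Then no loop of $A$ is a leaf of $\lambda$.

\emph{Step 2: comparing $X$ with $\tau_k$.}

\begin{claim}\label{c:compare}
Let $\nu$ be a geodesic lamination on $X$ with no leaf in $A$.
Then there is $\eta>0$ with the following property.
If two geodesics in $\tilde X$ have tangent lines within $\eta$ of a common tangent line of $\tilde\nu$, then for every $k$ the corresponding geodesics in $\tilde\tau_k$ come within distance less than $\delta/2$ of each other, and if they cross, they do so at an angle less than $\delta/2$.
\end{claim}

Every leaf of $\nu$ crosses some loop of $\mathcal B$ infinitely often.
Indeed, a leaf that crosses $Q$ only finitely often equals or spirals onto a loop $q$ of $Q$.
This loop is then a leaf of $\nu$, so $q\notin A$, and the leaf crosses $q^*$ infinitely often.

Thus, for any $n$, each leaf of $\tilde\nu$ crosses $n$ lifts of one loop $b\in\mathcal B$.
All nearby geodesics cross the same $n$ lifts, and by compactness a single $\eta$ works for all tangent lines of $\tilde\nu$.
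The length of $b$ on $\tau_k$ is bounded.
So, by the collar lemma, the first and last of these lifts are at distance at least $(n-1)\sigma$ in $\tilde\tau_k$, where $\sigma>0$ is independent of $k$.
A geodesic crossing both has a tangent line within $O(e^{-(n-1)\sigma/2})$ of the tangent line at the midpoint of their common perpendicular.
If two crossing geodesics have nearby tangent lines anywhere, then their angle of crossing is small.
Taking $n$ large proves the claim.

\emph{Step 3: condition (i).}
Let $\eta$ be given by Claim \ref{c:compare} for $\lambda$.
Choose $k_0$ so large that, on $X$ and for all $k\geq k_0$,
\begin{itemize}
\item every tangent line of $\gamma_k$ is within $\eta/2$ of a tangent line of $\lambda$, and
\item a geodesic crossing $\gamma_k$ at an angle at least $\eta/2$ crosses $\gamma_{k_0}$ at an angle at least $\eta/4$.
\end{itemize}
Let $U_0$ be an open neighborhood of $\gamma_{k_0}$ in $\PML$ whose elements cross $\gamma_{k_0}$ on $X$ only at angles less than $\eta/4$.
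For $k\geq k_0$, a loop $c\in U_0$ crosses $\gamma_k$ on $X$ only at angles less than $\eta/2$.
By the claim, it crosses $\gamma_k$ on $\tau_k$ only at angles less than $\delta/2$.
By \eqref{e:approx}, $c$ satisfies condition (i) for $(\tau_k,L_k)$.

\emph{Step 4: condition (ii).}
Choose $\mu\in U_0$ that is minimal and uniquely ergodic and whose complement consists of $4g-4$ ideal triangles; such laminations are dense in $\PML$.
Let $c$ be a non-separating loop tending to $\mu$ in $\PML$.
Since $\mu$ is maximal, $c$ also tends to $\mu$ in the Hausdorff topology on $X$.

Double the surface obtained by cutting $X$ along $c$.
Based at the centers of the triangles of $\mu$, the doubles converge to $4g-4$ thrice-punctured spheres.
These account for the whole Euler characteristic of the double.
So the double is cut into $4g-4$ pairs of pants by geodesics whose lengths tend to zero, and the reflection preserves each pair of pants and fixes its seams.
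Hence $X\setminus c$ is cut into right-angled hexagons by arcs whose lengths tend to zero.

The two lifts of $c$ joined by such an arc are disjoint and close, so they have tangent lines close to a common tangent line of $\tilde\mu$.
By Claim \ref{c:compare} for $\mu$, the corresponding arc on $\tau_k$ has length less than $\delta$, for every $k$.
So there is a neighborhood $U\subset U_0$ of $\mu$ such that every non-separating loop in $U$ is $\delta$-thin for $(\tau_k,L_k)$, for all $k\geq k_0$.

\emph{Step 5: the pants decomposition.}
We use the argument of Kobayashi and Luo (see \cite{MM1}).
If loops $c_n$ tend to $\mu$ in $\PML$ and $c_n'$ is disjoint from $c_n$, then every limit of the $c'_n$ has zero intersection with $\mu$, and so it equals $\mu$.
By induction, for large $n$ the whole ball of radius $R+1$ about $c_n$ in the curve graph lies in $U$.
Any pants decomposition $P$ containing such a $c_n$ works for all $k\geq k_0$.
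This is a contradiction once $k\geq\dpg(P,Q)$.
\end{proof}

\part{Appendix: structures reached by grafts alone}

\section{Proof of Theorem \ref{thmC}}

Let $\rho$ be as in Theorem \ref{main}; we may assume that $\PP_\rho$ is non-empty.
Call $C\in\PP_\rho$ \emph{terminal} if it is obtained from every element of $\PP_\rho$ by grafts alone.
Terminal structures exist by Theorem \ref{main}, and every graft of a terminal structure is terminal.
We use two results of Baba, both valid for arbitrary holonomy.
\begin{itemize}
\item[(a)] (\cite[Theorem A]{Baba15}.) Let $C\cong(\tau,L)$ be in $\PP_\rho$, with $L$ non-empty. Then $[L]$ has an open neighborhood $U_C$ in $\PML$ such that every $C'\cong(\tau',L')$ in $\PP_\rho$ with $[L']\in U_C\setminus\{[L]\}$ is obtained by grafting $C$ along a weighted multiloop.
\item[(b)] (\cite[Theorem 1.3 and Appendix]{Baba17}.) If $m$ is an admissible loop on $C$, then the laminations in the Thurston coordinates of $\Gr^n_m(C)$ converge to $[m]$ in $\PML$ as $n\to\infty$.
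\end{itemize}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $m$ be any loop on $S$, and let $P'$ be a pants decomposition containing it.
Start from a terminal structure, and follow a chain given by Proposition \ref{p:chain} for $(P',m)$, as in the proof of Theorem \ref{main}.
We obtain a terminal structure $C$ with a Fuchsian piece in which $m$ is non-peripheral.
By Corollary \ref{c:moves}, all the structures $C[nm]=\Gr^n_m(C[\emptyset])$ with $n\geq1$ are terminal.
By (b), their laminations converge to $[m]$.

Loops are dense in $\PML$, so the laminations of terminal structures are dense too.
Let $\mathscr U$ be the union of the sets $U_C\setminus\{[L]\}$ over all terminal $C\cong(\tau,L)$ with $L$ non-empty.
Then $\mathscr U$ is open and dense.
By (a), every element of $\PP_\rho$ whose lamination lies in $\mathscr U$ is terminal.
\end{proof}

\end{document}
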